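\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\large\bf Wave operators for the stably stratified Boussinesq system\\
in two space dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the final state problem for the inviscid Boussinesq system in the
plane, near a fluid at rest with linear stable stratification. To every
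smooth localized asymptotic state with zero vertical mean we associate a
solution which exists for all large times, decays like $t^{-1}$ and converges
to the corresponding free internal wave. No smallness, symmetry or support
condition is imposed. When the Fourier transform of the asymptotic state is
supported away from the coordinate axes, we also identify the first
correction to the free wave. It is a self-similar wake of length $t^2$ and
height $t$, and it gives the sharp convergence rate $t^{-3/2}$ in the energy
norm.
\end{abstract}

\noindent AMS Classification: Primary 35P25. Secondary 35B40, 35Q35, 76B55,
76B70.

\noindent Key words: Wave operators, Boussinesq system, internal gravity
waves.

\section{Introduction}

The subject of this paper is the existence of wave operators for the inviscid
Boussinesq system near a stably stratified state of rest,
\begin{equation}\label{bq}
\left\{\begin{array}{l}
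\partial_tu+u\cdot\nabla u+\nabla p=(0,b),\qquad \dv u=0,\\[2mm]
\partial_tb+u\cdot\nabla b=-u_2 .
\end{array}\right.
\end{equation}
Here $x\in\R^2$, the coordinate $x_2$ is vertical, $u=(u_1,u_2)$ is the
velocity, $p$ is the pressure and $x_2+b$ is the buoyancy. This is the basic
model for internal gravity waves in the ocean and the atmosphere. We set
$U=(u,b)$. Whenever a capital letter denotes a field with three components,
the corresponding lower case letter denotes the first two. Let $P$ be the
orthogonal projection of $L^2(\R^2,\R^3)$ onto the subspace $\cH$ defined by
$\dv u=0$. Then \eqref{bq} reads
\begin{equation}\label{eq}
\partial_tU=LU+B(U,U),\qquad LU=P(0,b,-u_2),\qquad B(U,V)=-P(u\cdot\nabla V).
\end{equation}
The operator $L$ is bounded and skew-adjoint in $\cH$, and the energy
$\frac12\|U\|_2^2$ is conserved. The Cauchy problem is locally well posed in
$H^s$ for $s>2$ by the energy method, see \cite{CN}. Away from stable
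stratification, singularities have been constructed from data of limited
smoothness \cite{EP} and with a smooth force \cite{AB}.

The linear part of \eqref{eq} is dispersive. Write
$\xi=|\xi|(\cos\theta,\sin\theta)$, $\xi^\perp=(-\xi_2,\xi_1)$,
$e=\xi^\perp/|\xi|$ and $n_\pm=2^{-1/2}(\pm ie,1)$. The unitary Fourier
transform of $U_+\in\cH$ has a unique decomposition
$\widehat U_+=g_+n_++g_-n_-$, and the free solution is given by
\begin{equation}\label{free}
U_0(t)=\exp(tL)U_+,\qquad
\widehat U_0(t)=\sum_\pm \exp(\mp it\Lambda)\,g_\pm n_\pm,\qquad
\Lambda(\xi)=\xi_1/|\xi|=\cos\theta .
\end{equation}
The Hessian determinant of $\Lambda$ equals $-\xi_2^2|\xi|^{-6}$ and vanishes
on the line $\xi_2=0$. Elgindi and Widmayer \cite{EW} showed that the sharp
decay rate for general localized data is $t^{-1/2}$, and deduced that
solutions of \eqref{bq} of size $\varepsilon$ live for a time
$\varepsilon^{-4/3}$. Jurja and Ko \cite{JK} reached that time without
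localization. The longest lifespan in that series of works is
$\varepsilon^{-2}$. It is due to Jurja and Widmayer \cite{JW}, who pose the
behaviour at later times as an open problem. The same two time scales were
obtained in the presence of rotation in \cite{DMX}. Global existence for small
data is known for two related models in which all localized free waves decay
like $t^{-1}$, the $\beta$-plane equation \cite{PW} and the three-dimensional
Euler--Coriolis system \cite{GPW,RT}.

The final state problem asks for a solution of \eqref{bq} that behaves like a
given $U_0$ as $t\to+\infty$. We know of no earlier treatment of it. Even when
$U_0$ decays like $t^{-1}$, which is the best possible rate, a quadratic
nonlinearity is formally at the long range threshold. Moreover the system is
quasilinear, and the energy estimate for its linearization around $U_0$ loses
a power of $t$ proportional to the size of $U_+$. The term responsible for
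that loss also drives the instability of plane internal waves, see
\cite{BFM} and the references there. For the nonlinear Schr\"odinger equation,
the analogous obstruction to large asymptotic states was overcome only
recently \cite{KM,SW}.

We prove here that wave operators exist for asymptotic states of any size
whose Fourier transform vanishes on the line $\xi_2=0$. Among smooth localized
states, these are exactly the ones for which $U_0$ decays like $t^{-1}$. No
phase correction is needed. In particular we obtain an infinite-dimensional
family of smooth finite energy solutions, without symmetry, which exist and
disperse for all positive times. For a dense class of states we then compute
the leading term of $U-U_0$. It is the long wave response that Bretherton
\cite{Br} derived formally for a two-dimensional wave packet, see also
\cite{BS}.

The proof has two steps. This division goes back to Ozawa \cite{Oz}, and we
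use it in the form given by Ginibre and Velo \cite{GV}, where the first step
is carried out under general assumptions on an approximate solution. As in
those papers, we use Strichartz norms on $[t,\infty)$ with a prescribed decay
in $t$.

\medskip
\noindent\underline{Step 1}. Given an approximate solution $U_a$, we write
$U=U_a+V$ and solve
\begin{equation}\label{eqV}
\partial_tV=LV+B(U_a+V,V)+B(V,U_a)-R,\qquad
R=\partial_tU_a-LU_a-B(U_a,U_a),
\end{equation}
backward from infinity by energy estimates. This works for $U_a$ of any size,
provided that $U_a$ decays like $t^{-1}$ and that $R$ decays faster than every
power of $t$. Compensating the growth of a linearized flow by a very accurate
approximation is a known device, see for instance \cite{BW,Gr}.

\medskip
\noindent\underline{Step 2}. We construct such a $U_a$ by Picard iteration.
The scaling field $S=x\cdot\nabla$ commutes with $L$, a fact which is central
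in \cite{GPW,JW}. If $u=\nabla^\perp\psi$, then
\begin{equation}\label{null0}
|x|^2\,u\cdot\nabla V=(x\cdot u)\,SV+(S\psi)\,x^\perp\cdot\nabla V .
\end{equation}
Thus the nonlinearity gains a factor $|x|^{-1}$ at the price of one vector
field, as do the null forms of Klainerman \cite{Kl}. Since $U_0$ decays faster
than $t^{-1}$ in the region $|x|\ll t^{1/2}$, each iteration gains a fixed
power of $t$, whatever the size of $U_+$. An asymptotic sum of the iterates
gives $U_a$.

\medskip
The statements require some notation. We write $\|\cdot\|_r$ for the norm of
$L^r$, $\|\cdot\,;X\|$ for that of another space $X$, and
$\jap x=(1+|x|^2)^{1/2}$. For $\alpha\in\mathbb N^3$ let
$\Gamma^\alpha=\partial_1^{\alpha_1}\partial_2^{\alpha_2}S^{\alpha_3}$, and
\[
|f|_k^2=\sum_{|\alpha|\le k}\|\Gamma^\alpha f\|_2^2,\qquad
|f|_{k,\infty}=\sum_{|\alpha|\le k}\|\Gamma^\alpha f\|_\infty .
\]
We set $K^k=\{U\in\cH:|U|_k<\infty\}\subset H^k$ and $K=\bigcap_kK^k$. Let
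$\Sigma$ be the space of smooth functions $h$ on $\R^2\setminus\{0\}$ such
that
\begin{equation}\label{Sigma}
|\partial^\beta h(\xi)|\le C_{\beta,N}\,|\xi|^{-|\beta|}\jap\xi^{-N}
\qquad\hbox{for all }\beta,N .
\end{equation}
The space of asymptotic states is
\[
\cD=\{U_+\in\cH:\ \widehat U_+\in\Sigma,\quad
\widehat U_+(\xi_1,0)=0\ \hbox{ for }\xi_1\ne0\},
\]
with the best constants in \eqref{Sigma} as seminorms. It is dense in
$\cH\cap H^k$ for every $k$ and invariant under $\exp(tL)$. It contains every
Schwartz field in $\cH$ such that $\int U_+(x_1,x_2)\,dx_2=0$ for all $x_1$.

Our main result is the following.

\head{Proposition 1.1.} {\it Let $U_+\in\cD$ and let $U_0$ be given by
\eqref{free}.

{\rm(1)} For some $T\ge1$ the system \eqref{eq} has a solution
$U\in\cC^1([T,\infty),K)$ such that
\begin{equation}\label{main}
|U(t)-U_0(t)|_k\le C_k\,t^{-1}\qquad\hbox{for all $k$ and all $t\ge T$}.
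\end{equation}
It is the only solution in $\cC([T,\infty),K)$ satisfying estimates of that
form. In addition $\|U(t)\|_2=\|U_+\|_2$ and $|U(t)|_{k,\infty}\le C_kt^{-1}$.

{\rm(2)} The constants $T$ and $C_k$ can be chosen uniformly on any bounded
subset $\mathcal B$ of $\cD$. There is $\varepsilon>0$, depending on
$\mathcal B$, such that $U$ extends to a solution in $\cC^1([0,\infty),K)$
whenever $U_+\in\mathcal B$ and $\|U_+\|_2\le\varepsilon$.}

\medskip
To describe the first correction, let $y\in\R^2$ with $y_1\neq0$ and let
$\sigma=\sgn y_1$. The only wave vector with $\xi_2>0$ and group velocity
$\sigma\nabla\Lambda(\xi)=y$ is $\xi(y)=y_1y^\perp/|y|^3$. We define
\begin{equation}\label{flux}
\cE(y)=\frac{y_1^2}{|y|^6}\,|g_\sigma(\xi(y))|^2,\qquad
\mu(y_2)=\int\cE(y)\,\frac{y_1y_2}{|y|^2}\,dy_1 .
\end{equation}
In the variable $y=x/t$, the function $\cE$ is the mean energy density of
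$U_0$ and $\mu$ is its vertical flux of horizontal momentum.

\head{Proposition 1.2.} {\it Let $U_+\in\cH$ with
$\widehat U_+\in\cC_0^\infty(\{\xi_1\xi_2\ne0\})$, and let $U$ be the solution
of Proposition 1.1. Define $\Phi\in L^2(\R^2,\R^3)$ by
\begin{equation}\label{Phi}
\widehat\Phi(\eta)=\frac{i\eta_2}{\sqrt{2\pi}}\int_1^\infty
(\cos\vartheta,\,0,\,-\sin\vartheta)\,\widehat\mu(\tau\eta_2)\,d\tau,
\qquad\vartheta=(\tau-1)\frac{\eta_1}{\eta_2}.
\end{equation}
Then, as $t\to\infty$,
\begin{equation}\label{wake}
\big\|U(t)-U_0(t)-t^{-3}\Phi(x_1/t^2,x_2/t)\big\|_2=o(t^{-3/2}),
\end{equation}
\begin{equation}\label{rate}
t^{3/2}\,\|U(t)-U_0(t)\|_2\longrightarrow 3^{-1/2}\,\|\mu;\dot H^{3/2}(\R)\| .
\end{equation}
The limit is positive if, for instance, exactly one of $g_+$, $g_-$ vanishes
identically.}

\head{Remark 1.1.} For every $U_+\in\cD$, the translate $U(T+\cdot)$ is a
solution on $[0,\infty)$. Its Sobolev norms converge to those of $U_+$. They
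can therefore be arbitrarily large, including the $\dot H^2$ norm, which is
invariant under the scaling $U\mapsto\lambda^{-1}U(t,\lambda x)$ of
\eqref{bq}.

\head{Remark 1.2.} If one assumes only $\widehat U_+\in\Sigma$, stationary
phase in $\theta$ at fixed $x$ gives
$U_0(t,x)=t^{-1/2}\re(\exp(it)f(x_1))+O(t^{-3/2})$, and $f$ vanishes
identically only if $U_+\in\cD$. We do not treat the slower waves with
$f\neq0$. Nor do we prove asymptotic completeness, so that Proposition 1.1
does not decide the fate of arbitrary small Cauchy data.

\section{The Boussinesq system with asymptotic states in $\cD$}

This section contains the proof of Proposition 1.1. We first collect some
preliminary facts and then carry out the two steps.

The operators $P$, $L$ and $\exp(tL)$ are Fourier multipliers of degree zero,
so they commute with $\Gamma^\alpha$. Since $[\partial_j,S]=\partial_j$, any
product of $k$ of the fields $\partial_1,\partial_2,S$ is a linear combination
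of the $\Gamma^\alpha$ with $|\alpha|\le k$. We have
$SB(U,V)=B(SU,V)+B(U,SV)-B(U,V)$, and hence
\begin{equation}\label{leib}
\Gamma^\alpha B(U,V)=B(U,\Gamma^\alpha V)+
\sum_{|\beta|+|\gamma|\le|\alpha|,\ |\gamma|<|\alpha|}
c^\alpha_{\beta\gamma}\,B(\Gamma^\beta U,\Gamma^\gamma V).
\end{equation}
The Sobolev inequality, the Leibniz rule and integration by parts give
respectively
\begin{equation}\label{prod}
|f|_{k,\infty}\le C|f|_{k+2},\qquad |fg|_k\le C|f|_{k,\infty}|g|_k,\qquad
|f|_k^2\le C|f|_0|f|_{2k}.
\end{equation}
For $U\in K^2$ and $V\in K^1$, the fields $LV$ and $B(U,V)$ are orthogonal to
$V$ in $L^2$.

Low frequencies will be controlled by the spaces $Z^k\subset K^k$ with norms
\[
\|U;Z^k\|=|U|_k+\sum_{|\alpha|\le k}\|\Gamma^\alpha U;\dot H^{-1/2}\| .
\]
The group $\exp(tL)$ is isometric in $K^k$ and in $Z^k$. If $F=-P\dv M$ for a
tensor $M$, then $\|\Gamma^\alpha F;\dot H^{-1}\|\le C|M|_{|\alpha|}$, and
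interpolation between $L^2$ and $\dot H^{-1}$ gives
\begin{equation}\label{low}
\|F;Z^k\|\le C\big(|F|_k+|F|_k^{1/2}|M|_k^{1/2}\big)\le C|M|_{k+1}.
\end{equation}
This applies to $F=B(U,V)$ with $M=u\otimes V$.

The first lemma gives the linear estimates. The rate $|t|^{-1/2}$ and the
Strichartz inequality are known \cite{EW,JK}. We include a proof in polar
coordinates, as in \cite{DMX}, because it also gives the rate $|t|^{-1}$. Set
\[
I[g](t,x)=\int\exp(ix\cdot\xi+it\cos\theta)\,g(\xi)\,d\xi .
\]

\head{Lemma 2.1.} {\it Let $g=|\xi|^{-j}h$ with $h\in\Sigma$ and
$j\in\{0,1\}$. Then for $t\neq0$
\begin{equation}\label{osc}
\|I[g](t)\|_\infty\le C|t|^{-1/2},\qquad
\|I[g\sin\theta](t)\|_\infty\le C|t|^{-1}.
\end{equation}
Moreover, for $U\in\cH\cap H^2$,}
\begin{equation}\label{str}
\|\exp(tL)U;L^4(\R,L^\infty)\|\le C\|U;H^2\| .
\end{equation}

\head{Proof.} We have
$I[g]=\int_0^{2\pi}\exp(it\cos\theta)\kappa(\theta)\,d\theta$, where
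$\kappa(\theta)=H(s(\theta),\theta)$,
\[
s(\theta)=x_1\cos\theta+x_2\sin\theta,\qquad
H(s,\theta)=\int_0^\infty\exp(i\rho s)\,h(\rho\cos\theta,\rho\sin\theta)\,
\rho^{1-j}d\rho .
\]
The functions $H$ and $\partial_\theta H$ are bounded. Insert a smooth dyadic
partition of unity in $\rho$. By integration by parts, the piece $\rho\sim2^l$
contributes at most $C2^{2l}\jap{2^l}^{-3}\jap{2^ls}^{-3}$ to $\partial_sH$.
Hence $|\partial_sH|\le C\jap s^{-2}$. For $x\ne0$ the function $s(\theta)$
takes each value at most twice, so that
\[
\|\kappa\|_\infty+\|\kappa'\|_1\le
C+C\int_0^{2\pi}|s'(\theta)|\jap{s(\theta)}^{-2}d\theta\le C
\]
uniformly in $x$. The primitive of $\exp(it\cos\theta)$ vanishing at
$\theta=0$ is $O(|t|^{-1/2})$ by the van der Corput lemma, and that of
$\sin\theta\exp(it\cos\theta)$ is $O(|t|^{-1})$. One integration by parts in
$\theta$ yields \eqref{osc}.

Let $\chi\in\cC_0^\infty(\R^2\setminus\{0\})$. The first estimate with
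$g=|\chi|^2$, the $TT^*$ argument and the Hardy--Littlewood--Sobolev
inequality show that the multipliers $\exp(\pm it\Lambda)\chi$ map $L^2$ into
$L^4(\R,L^\infty)$. Replacing $\chi$ by $\chi(2^{-l}\cdot)$ multiplies the
operator norm by $2^l$. Since $\sum_l2^l\jap{2^l}^{-2}<\infty$, this proves
\eqref{str}. \eop

The second lemma expresses the null structure. For $U\in\cH$ we set
\[
q(U)=|U|+|x^\perp\cdot u| .
\]
For $U\in Z^0$, let $\Psi(U)\in\dot H^{1/2}\subset L^4$ be the function with
Fourier transform $-i|\xi|^{-1}e\cdot\widehat u$, so that
$u=\nabla^\perp\Psi(U)$.

\head{Lemma 2.2.} {\it Let $U\in Z^1$ and $V\in K^1$. Then
\begin{equation}\label{null}
|u\cdot\nabla V|\le\jap x^{-1}q(U)\,\big(|\nabla V|+|SV|\big)
\end{equation}
almost everywhere, and}
\begin{equation}\label{stream}
x^\perp\cdot u=\Psi((S+1)U),\qquad\|q(U)\|_4\le C\|U;Z^1\| .
\end{equation}

\head{Proof.} The decomposition $|x|^2u=(x\cdot u)x+(x^\perp\cdot u)x^\perp$
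gives
\[
|x|\,|u\cdot\nabla V|\le|u|\,|SV|+|x^\perp\cdot u|\,|\nabla V| .
\]
Adding $|u\cdot\nabla V|\le|u||\nabla V|$ we obtain \eqref{null}. Next,
$x^\perp\cdot u=S\Psi(U)$. Differentiating the identity
$\Psi(U)(\lambda\,\cdot)=\Psi(\lambda U(\lambda\,\cdot))$ at $\lambda=1$ gives
$S\Psi(U)=\Psi((S+1)U)$. The $L^4$ bound follows from the embeddings of $H^1$
and $\dot H^{1/2}$ into $L^4$. \eop

Step 1 is the following proposition, in which the constants $a_k$ may be
arbitrarily large.

\head{Proposition 2.1.} {\it Let $U_a\in\cC^1([1,\infty),K)$, let $R$ be
defined by \eqref{eqV}, and assume that
\begin{equation}\label{hyp}
|U_a(t)|_{k,\infty}\le a_k\,t^{-1},\qquad
\int_t^\infty|R(s)|_k\,ds\le r_{k,N}\,t^{-N}
\end{equation}
for all $k$, $N$ and $t\ge1$. Then for some $T\ge1$ the equation \eqref{eqV}
has a solution $V\in\cC^1([T,\infty),K)$ such that
\begin{equation}\label{Vest}
|V(t)|_k\le C_{k,N}\,t^{-N}\qquad\hbox{for all $k$, $N$ and $t\ge T$}.
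\end{equation}
The constants $T$ and $C_{k,N}$ depend only on those in \eqref{hyp}. Any
solution in $\cC([T,\infty),K)$ whose $L^2$ norm is $O(t^{-N})$ for all $N$
coincides with $V$.}

\head{Proof.} Let $J=\exp(\delta\Delta)$ with $0<\delta\le1$, let $t_0>1$, and
consider for $t\le t_0$ the regularized problem
\begin{equation}\label{reg}
\partial_tV=LV+JB(U_a+V,JV)+B(V,U_a)-R,\qquad V(t_0)=0 .
\end{equation}
For $k\ge5$ we have $|fg|_k\le C|f|_k|g|_k$, and $\nabla J$ is bounded for
$|\cdot|_k$. Thus \eqref{reg} is an ordinary differential equation in $K^k$
whose right hand side is Lipschitz on bounded sets. We estimate its solution
uniformly in $\delta$ and $t_0$.

The operator $J$ and its iterated commutators with $S$ are convolutions with
kernels whose $L^1$ norms do not depend on $\delta$. Denote any such operators
by $J'$, $J''$. By \eqref{leib}, for $|\alpha|\le k$ the field
$\Gamma^\alpha JB(U_a+V,JV)$ is the sum of $JB(U_a+V,J\Gamma^\alpha V)$, which
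is orthogonal to $\Gamma^\alpha V$, and of a linear combination of terms
\[
J'B\big(\Gamma^\beta(U_a+V),J''\Gamma^\gamma V\big),\qquad
|\beta|+|\gamma|\le k,\quad|\gamma|\le k-1 .
\]
The parts containing $U_a$, as well as $\Gamma^\alpha B(V,U_a)$, are bounded
in $L^2$ by $Ca_{k+1}t^{-1}|V|_k$. In the parts quadratic in $V$, the two
factors carry $|\beta|$ and $|\gamma|+1$ vector fields. Both numbers are at
most $k$, and the smaller one is at most $[(k+1)/2]\le k'-2$, where
$k'=\max(5,k-1)$. We estimate that factor in $L^\infty$ and obtain, for
$k\ge5$,
\begin{equation}\label{energy}
\Big|\frac d{dt}|V|_k\Big|\le
C_k\big(a_{k+1}t^{-1}+|V|_{k'}\big)|V|_k+|R|_k .
\end{equation}
Suppose that $|V(s)|_{k'}\le A/s$ on $[t,t_0]$, and let $c=C_k(a_{k+1}+A)$.
For $N>c$, the Gronwall inequality and \eqref{hyp} give
\begin{equation}\label{gron}
|V(t)|_k\le\int_t^{t_0}(s/t)^c|R(s)|_k\,ds\le
\sum_{j\ge0}2^{(j+1)c}\,r_{k,N}\,(2^jt)^{-N}\le Ct^{-N}.
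\end{equation}
Take first $k=k'=5$, $A=1$ and $N>\max(c,1)$. Choose $T$ so that the last
member of \eqref{gron} is at most $1/(2t)$ for $t\ge T$. For any $t_0>T$, a
continuity argument shows that $V$ exists in $K^5$ on $[T,t_0]$ and satisfies
\eqref{Vest} there with $k=5$. For $k\ge6$ we have $k'=k-1$. By induction on
$k$, \eqref{gron} shows that $V$ remains in $K^k$ and satisfies \eqref{Vest}
on the same interval.

By \eqref{reg}, $\partial_tV$ is also bounded in every $K^k$ on compact time
intervals, uniformly in $\delta$ and $t_0$. By the theorems of Ascoli and
Rellich, there is a sequence $\delta\to0$, $t_0\to\infty$ along which $V(t)$
converges for each $t\ge T$, weakly in every $K^k$ and strongly in
$L^2_{\rm loc}$. This allows us to pass to the limit in the integrated form of
\eqref{reg}. The limit solves \eqref{eqV}, satisfies \eqref{Vest} and is
locally Lipschitz with values in every $K^k$. By the equation it belongs to
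$\cC^1([T,\infty),K)$.

Finally let $V'$ be a second solution, and set $U=U_a+V$, $U'=U_a+V'$ and
$D=U'-U$. Then
\begin{equation}\label{diff}
\partial_tD=LD+B(U',D)+B(D,U).
\end{equation}
Since $\|\nabla U\|_\infty\le c/t$ for some $c$, the $L^2$ estimate gives
$\|D(t)\|_2\le(s/t)^c\|D(s)\|_2$ for $s\ge t$. Letting $s\to\infty$ we find
$D=0$. \eop

Step 2 begins with the decay of the free wave. This is where the vanishing of
$\widehat U_+$ on the line $\xi_2=0$ is used.

\head{Lemma 2.3.} {\it Let $U_+\in\cD$. Then for all $\alpha$ and $t\ge1$}
\begin{equation}\label{dec1}
\|q(\Gamma^\alpha U_0)\|_\infty\le Ct^{-1},\qquad
\|\jap x^{-1}q(\Gamma^\alpha U_0)\|_\infty\le Ct^{-3/2},
\end{equation}
\begin{equation}\label{dec2}
\|\jap x^{-1}\Gamma^\alpha U_0\|_2\le Ct^{-1},\qquad
\|\jap x^{-1}\Gamma^\alpha U_0\|_4\le Ct^{-5/4}.
\end{equation}

\head{Proof.} The space $\cD$ is invariant under $\Gamma^\alpha$ and is
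contained in every $Z^k$, so we may take $\alpha=0$. By the Taylor formula in
$\theta$, we have $\widehat U_+/\sin\theta\in\Sigma$. By \eqref{free}, each
component of $U_0$ is therefore a sum of two terms $I[g\sin\theta](\pm t)$,
with $g$ as in Lemma 2.1 and $j=0$. By \eqref{stream} the same holds for
$x^\perp\cdot u_0$, with $j=1$. The first estimate in \eqref{dec1} now follows
from \eqref{osc}. An integration by parts in $\theta$ gives
\[
it\,I[g\sin\theta]=I[\partial_\theta g]+ix\cdot I[\xi^\perp g],
\]
and $\partial_\theta g$, $\xi^\perp g$ are of the same type as $g$. The second
estimate in \eqref{dec1} follows from this identity and the first bound in
\eqref{osc}. For $j=0$, the identity and the Plancherel theorem give the first
estimate in \eqref{dec2}. The last one follows by interpolation. \eop

We now set up the iteration. On an interval $[T,\infty)$ with $T\ge1$, let
\[
(GF)(t)=-\int_t^\infty\exp((t-s)L)F(s)\,ds .
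\]
For $\lambda>0$, let $X_\lambda$ and $Y_\lambda$ be the sets of continuous
functions with values in $\bigcap_kZ^k$ which satisfy respectively
\[
\|D(t);Z^k\|\le C_kt^{-\lambda},\qquad
\int_t^\infty\|F(s);Z^k\|\,ds\le C_kt^{-\lambda}
\]
for all $k$. Clearly $G$ maps $Y_\lambda$ into $X_\lambda$. Let $\cW$ be the
set of $W\in\cC([T,\infty),K)$ such that for all $k$
\[
|W(t)|_k\le C_kt^{-1},\qquad
\int_t^{2t}|W(s)|_{k,\infty}\,ds\le C_kt^{-1/4}.
\]

\head{Lemma 2.4.} {\it Let $U_+\in\cD$, $W\in\cC([T,\infty),K)$ and $U=U_0+W$.

{\rm(1)} If $|W(t)|_k=O(t^{-1})$ for all $k$, then $B(U,U)\in Y_{1/2}$ and
$GB(U,U)\in\cW\cap X_{1/2}$.

{\rm(2)} If $W\in\cW$ and $D\in X_\lambda$, then $B(U,D)$ and $B(D,U)$ belong
to $Y_{\lambda+1/8}$.}

\head{Proof.} \underline{Part 1}. By \eqref{leib}, \eqref{null} and Lemma 2.3,
\[
|B(U_0,U_0)|_k\le C\sum_{|\beta|\le k,\ |\gamma|\le k+1}
\|q(\Gamma^\beta U_0)\|_\infty\,\|\jap x^{-1}\Gamma^\gamma U_0\|_2\le Ct^{-2}.
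\]
Since $|U_0|_{k,\infty}+|W|_{k,\infty}\le Ct^{-1}$, the three terms of
$F=B(U,U)$ which contain $W$ obey the same bound by \eqref{prod}. Thus
$|F|_k\le Ct^{-2}$, and similarly $|u\otimes U|_k\le Ct^{-1}$. By \eqref{low},
$\|F;Z^k\|\le Ct^{-3/2}$, so that $F\in Y_{1/2}$. By \eqref{str} and the
Minkowski inequality,
\[
|GF(t)|_k+\Big(\int_t^\infty|GF(s)|_{k,\infty}^4ds\Big)^{1/4}\le
C\int_t^\infty|F(s)|_{k+2}\,ds\le Ct^{-1}.
\]
The H\"older inequality on $[t,2t]$ then shows that $GF\in\cW$.

\underline{Part 2}. We start with the terms containing $U_0$. By \eqref{leib}
and Lemmas 2.2 and 2.3, with sums over $|\beta|\le k$ and $|\gamma|\le k+1$,
\begin{align*}
|B(U_0,D)|_k&\le C\sum\|\jap x^{-1}q(\Gamma^\beta U_0)\|_\infty\,
\|\Gamma^\gamma D\|_2\le Ct^{-3/2}|D|_{k+1},\\
|B(D,U_0)|_k&\le C\sum\|q(\Gamma^\beta D)\|_4\,
\|\jap x^{-1}\Gamma^\gamma U_0\|_4\le Ct^{-5/4}\|D;Z^{k+1}\| .
\end{align*}
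Furthermore $|u_0\otimes D|_k+|d\otimes U_0|_k\le Ct^{-1}|D|_k$. The first
inequality in \eqref{low} yields
\[
\|B(U_0,D);Z^k\|+\|B(D,U_0);Z^k\|\le Ct^{-9/8}\|D;Z^{k+1}\|,
\]
so these two terms belong to $Y_{\lambda+1/8}$. For the other two,
\eqref{low} and \eqref{prod} give
\[
\|B(W,D);Z^k\|+\|B(D,W);Z^k\|\le C|W|_{k+1,\infty}|D|_{k+1}.
\]
The integral of the right hand side over $[t,2t]$ is $O(t^{-\lambda-1/4})$,
and we conclude by summing over dyadic intervals. \eop

The Picard iterates are defined on $[1,\infty)$ by
\[
U^{(0)}=U_0,\qquad U^{(n+1)}=U_0+GB(U^{(n)},U^{(n)}).
\]
By Lemma 2.4 (1) they are well defined and $U^{(n)}-U_0\in\cW$. Their
differences are $D^{(n)}=U^{(n+1)}-U^{(n)}=GF^{(n)}$, where
$F^{(0)}=B(U_0,U_0)$ and, for $n\ge1$,
\begin{equation}\label{Fn}
F^{(n)}=B(U^{(n)},D^{(n-1)})+B(D^{(n-1)},U^{(n-1)}).
\end{equation}
Lemma 2.4 and induction give
\begin{equation}\label{gain}
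F^{(n)}\in Y_{\lambda_n},\qquad D^{(n)}\in X_{\lambda_n},\qquad
\lambda_n=1/2+n/8 .
\end{equation}
Each iteration loses vector fields, and the sequence need not converge. We sum
it asymptotically by Borel's method.

\head{Lemma 2.5.} {\it Let $U_+\in\cD$. There is
$U_a\in\cC^1([1,\infty),K)$ which satisfies \eqref{hyp} and, for all $k$, all
$n\ge1$ and all $t\ge1$,}
\begin{equation}\label{Ua}
|U_a(t)-U_0(t)|_k\le C_kt^{-1},\qquad
|U_a(t)-U^{(n)}(t)|_k\le C_{k,n}\,t^{-\lambda_{n-1}}.
\end{equation}

\head{Proof.} Let $\chi\in\cC(\R,[0,1])$ vanish for $t\le1$ and equal $1$ for
$t\ge2$. For $n\ge1$ and any $t_n\ge1$, \eqref{gain} gives
\[
\int_t^\infty\chi(s/t_n)|F^{(n)}(s)|_n\,ds\le
C_n\max(t,t_n)^{-\lambda_n}\le C_nt_n^{-1/8}\,t^{-\lambda_{n-1}}.
\]
We choose $t_n\ge n$ such that $C_nt_n^{-1/8}\le2^{-n}$, and set
\[
F=F^{(0)}+\sum_{n\ge1}\chi(t/t_n)F^{(n)},\qquad U_a=U_0+GF .
\]
The sum is locally finite. We claim that for all $k$ and all $n\ge0$
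\begin{equation}\label{tail}
\int_t^\infty|F-B(U^{(n)},U^{(n)})|_k\,ds\le C_{k,n}\,t^{-\lambda_n}.
\end{equation}
Indeed $B(U^{(n)},U^{(n)})=\sum_{j\le n}F^{(j)}$. The contributions of the
indices $j\le n$ therefore have compact support in time. Those of the indices
$j>\max(k,n)$ are summable by the choice of $t_j$, and the finitely many
others are controlled by \eqref{gain}.

Applying $G$ to \eqref{tail} gives the second estimate in \eqref{Ua}. The
first one follows by taking $n=5$, since $\lambda_4=1$ and
$U^{(5)}-U_0\in\cW$. With \eqref{dec1} and \eqref{prod}, it gives the first
condition in \eqref{hyp}. Finally
\[
R=\big(F-B(U^{(n)},U^{(n)})\big)+\big(B(U^{(n)},U^{(n)})-B(U_a,U_a)\big).
\]
The first term is controlled by \eqref{tail}. The second is
$O(t^{-1-\lambda_{n-1}})$ in every $K^k$ by \eqref{prod} and \eqref{Ua}. Since
$n$ is arbitrary, the second condition in \eqref{hyp} holds. \eop

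\head{Proof of Proposition 1.1.}

\underline{Part 1}. Take $U_a$ from Lemma 2.5 and $V$ from Proposition 2.1.
Then $U=U_a+V$ solves \eqref{eq}, and it satisfies \eqref{main} by \eqref{Ua}
and \eqref{Vest}. The decay of $|U|_{k,\infty}$ follows from \eqref{dec1},
\eqref{main} and \eqref{prod}. The norm $\|U(t)\|_2$ is constant and tends to
$\|U_+\|_2$. For later use we record that for all $k$ and all $n\ge1$
\begin{equation}\label{exp}
|U(t)-U^{(n)}(t)|_k\le C_{k,n}\,t^{-\lambda_{n-1}}.
\end{equation}

Let $U'$ be another solution satisfying \eqref{main}. By Lemma 2.4 (1),
$B(U',U')$ is integrable in time, and the Duhamel formula gives
$U'-U_0=GB(U',U')\in\cW\cap X_{1/2}$. The same holds for $U$. Thus $D=U'-U$
belongs to $X_{1/2}$ and satisfies
\[
D=G\big(B(U',D)+B(D,U)\big).
\]
By repeated use of Lemma 2.4 (2), $D\in X_\lambda$ for every $\lambda$. The
uniqueness statement of Proposition 2.1 gives $U'=U$.

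\underline{Part 2}. Each constant in Lemmas 2.3 and 2.4, and hence in
\eqref{gain}, is bounded when $U_+$ ranges over $\mathcal B$. One sequence
$(t_n)$ therefore serves for all of $\mathcal B$. The constants in \eqref{hyp}
and \eqref{Ua} are then uniform, and so are $T$ and $C_k$. By \eqref{prod},
\[
|U(T)|_5^2\le C\|U_+\|_2\,|U(T)|_{10}\le C\varepsilon .
\]
We solve \eqref{reg} backward from $t_0=T$, now with $U_a=0$, $R=0$ and
$V(T)=U(T)$. The estimate \eqref{energy} becomes
$|\frac d{dt}|V|_k|\le C_k|V|_{k'}|V|_k$. If $C_5T|U(T)|_5\le1/2$, it bounds
$|V|_5$, and then every $|V|_k$, on $[0,T]$. The limit $\delta\to0$ provides
the extension. \eop

\section{The Boussinesq system with asymptotic states supported away from the
axes}

This section contains the proof of Proposition 1.2, whose assumptions are in
force throughout. The free wave is now a single modulated oscillation, and its
square consists of a mean part and a second harmonic. We show that the second
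harmonic is negligible and compute the response to the mean part. We use the
notation
\[
\Omega=\{y:y_1y_2\ne0\},\qquad\nu(y)=y_2/|y|,\qquad\varphi(t,x)=t\,x_2/|x| ,
\]
so that $\partial_t\varphi=\nu(x/t)$, $\nabla\varphi=\xi(x/t)$ and
$\Lambda(\xi(y))=-\sigma\nu(y)$. Define
\begin{equation}\label{m}
m(y)=\cE(y)\,|y|^{-2}\,y\otimes y,\qquad
F_m(t)=-P\big(\dv(t^{-2}m(x/t)),\,0\big).
\end{equation}
The symmetric matrix $m$ belongs to $\cC_0^\infty(\Omega)$, and
$\mu=\int m_{12}\,dy_1$.

\head{Lemma 3.1.} {\it For $t\ge1$ we have
$\|D^{(0)}(t)-GF_m(t)\|_2\le Ct^{-2}$.}

\head{Proof.} Since $U_0$ is real, \eqref{free} gives
\[
U_0(t,x)=2\re\sum_\pm\frac1{2\pi}\int_{\xi_2>0}
\exp\big(it(y\cdot\xi\mp\Lambda(\xi))\big)\,g_\pm n_\pm\,d\xi,\qquad y=x/t .
\]
The map $\pm\nabla\Lambda$ is a diffeomorphism of $\{\xi_2>0\}$ onto
$\{\pm y_1>0\}$. It sends the support of $g_\pm$ to a compact subset of
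$\Omega$, and its inverse is $\xi(y)$. At the critical point $\xi(y)$ the
phase equals $\varphi$, and the Hessian of $\Lambda$ has signature zero and
determinant $-|y|^6/y_1^2$. For $y$ outside a neighbourhood of these compact
sets, $U_0$ and its derivatives are $O((t+|x|)^{-N})$ for all $N$. The
stationary phase expansion with parameters \cite[Section 7.7]{Ho}, taken to a
sufficiently high order, yields
\[
U_0=2t^{-1}\re\big(\exp(i\varphi)A(t,x/t)\big)+r,\qquad
\|r(t);H^3\|\le Ct^{-3}.
\]
Here $A=\sum_jt^{-j}A_j$ is a finite sum with $A_j\in\cC_0^\infty(\Omega)$,
and
\[
A_0(y)=|y_1|\,|y|^{-3}\,(g_\sigma n_\sigma)(\xi(y)).
\]
At $\xi(y)$ we have $e=-\sigma y/|y|$. Therefore
\[
2\re(a_0\otimes\overline A_0)=(m,0),\qquad\xi(y)\cdot a_0(y)=0 .
\]
We insert the expansion into $B(U_0,U_0)=-P\dv(u_0\otimes U_0)$. The second
identity removes the leading term in which the divergence falls on
$\exp(2i\varphi)$. A function which is $O(t^{-4})$ and is supported in
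$|x|\le Ct$ is $O(t^{-3})$ in $L^2$. Hence
\begin{equation}\label{split}
B(U_0,U_0)=F_m+F_h+O_{L^2}(t^{-3}),\qquad
F_h=t^{-3}P\re\big(\exp(2i\varphi)h(x/t)\big),
\end{equation}
for some $h\in\cC_0^\infty(\Omega,\mathbb C^3)$. It remains to show that
$\|GF_h\|_2\le Ct^{-2}$.

Let $\ell(\xi)$ be the $3\times3$ symbol of $LP$. It is homogeneous of degree
zero, and the eigenvalues of $\ell(\xi(y))$ are $0$ and $\pm i\nu(y)$. Since
$\nu\ne0$ in $\Omega$, we may define
\[
z(y)=\big(2i\nu(y)-\ell(\xi(y))\big)^{-1}h(y)\in\cC_0^\infty(\Omega),\qquad
f=\exp(2i\varphi)\,z(x/t).
\]
We claim that
\begin{equation}\label{wkb}
LPf=\ell(\xi(x/t))\,f+O_{L^2}(1).
\end{equation}
Indeed $\widehat f$ is $O(t^{-N}\jap\xi^{-N})$ outside any fixed neighbourhood
of the compact set $2\xi(\operatorname{supp}z)$, which does not contain the
origin. We may thus replace $\ell$ by a function in $\cC_0^\infty$ which
agrees with it near that set. The operator is then a convolution with a
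Schwartz kernel. Its output is negligible for $|x|\ge Ct$, and for $|x|\le Ct$
we obtain \eqref{wkb} from the Taylor expansion
\[
f(x-x')=\exp\big(-2ix'\cdot\xi(x/t)\big)f(x)+O(t^{-1}\jap{x'}^2).
\]

Let $Q=t^{-3}P\re f$. Then $\|Q\|_2\le Ct^{-2}$. Since
$\partial_tf=2i\nu(x/t)f+O_{L^2}(1)$, it follows from \eqref{wkb} that
$(\partial_t-L)Q=F_h+O_{L^2}(t^{-3})$. Applying $G$, we find
$GF_h=Q+O_{L^2}(t^{-2})$. \eop

The mean part has time frequency zero and resonates with the waves for which
$\Lambda$ is small. This produces the wake.

\head{Lemma 3.2.} {\it The function $W_m=GF_m$ satisfies
\begin{equation}\label{Wm1}
\|W_m(t)\|_\infty\le Ct^{-3}\log(1+t)\qquad\hbox{for }t\ge1,
\end{equation}
\begin{equation}\label{Wm2}
\|W_m(t)-t^{-3}\Phi(x_1/t^2,x_2/t)\|_2=o(t^{-3/2}).
\end{equation}
Moreover $\|\Phi\|_2^2=\frac13\|\mu;\dot H^{3/2}\|^2$.}

\head{Proof.} The Fourier transform of $s^{-2}m(x/s)$ is $\widehat m(s\xi)$.
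The component of $\widehat F_m(s,\xi)$ along $n_\pm$ is therefore
$\mp2^{-1/2}e\cdot\widehat m(s\xi)\xi$. With $s=t\tau$ and $\zeta=t\xi$ we
obtain $\widehat W_m=c_+n_++c_-n_-$, where
\begin{equation}\label{c}
c_\pm(t,\xi)=\pm2^{-1/2}\int_1^\infty\exp\big(\pm i(\tau-1)t\Lambda\big)\,
e\cdot\widehat m(\tau\zeta)\zeta\,d\tau .
\end{equation}
Since $\widehat m$ is a Schwartz function, a direct estimate and one
integration by parts in $\tau$ give, for all $N$,
\begin{equation}\label{cest}
|c_\pm(t,\xi)|\le C\jap{\zeta}^{-N}\jap{t\cos\theta}^{-1}.
\end{equation}
In polar coordinates this gives $\|c_\pm(t)\|_1\le Ct^{-3}\log(1+t)$, which
proves \eqref{Wm1}.

Now let $\xi=(\eta_1/t^2,\eta_2/t)$, so that $\zeta=(\eta_1/t,\eta_2)$ and
$t\Lambda=\eta_1/|\zeta|$. By \eqref{cest},
\[
|c_\pm|\le C\jap\zeta^{1-N}\jap{\eta_1}^{-1}\le
C\jap{\eta_2}^{1-N}\jap{\eta_1}^{-1}.
\]
For $N=2$ the last member is in $L^2(d\eta)$, and it does not depend on $t$.
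For fixed $\eta$ with $\eta_2\ne0$ we have, as $t\to\infty$,
\[
\zeta\to(0,\eta_2),\qquad e\to(-\sgn\eta_2,0),\qquad
n_\pm\to n_\pm^\infty=2^{-1/2}(\mp i\sgn\eta_2,0,1).
\]
Since $\widehat m_{12}(0,\cdot)=(2\pi)^{-1/2}\widehat\mu$, it follows from
\eqref{c} that
\[
c_\pm\to c_\pm^\infty(\eta)=\mp\frac{|\eta_2|}{\sqrt{4\pi}}\int_1^\infty
\exp\big(\pm i(\tau-1)\eta_1/|\eta_2|\big)\,\widehat\mu(\tau\eta_2)\,d\tau .
\]
Comparison with \eqref{Phi} shows that
$\sum_\pm c_\pm^\infty n_\pm^\infty=\widehat\Phi$. By dominated convergence,
$\widehat W_m(t,\eta_1/t^2,\eta_2/t)$ tends to $\widehat\Phi(\eta)$ in
$L^2(d\eta)$. This is \eqref{Wm2}, because $d\xi=t^{-3}d\eta$ and the Fourier
transform of $t^{-3}\Phi(x_1/t^2,x_2/t)$ is $\widehat\Phi(t^2\xi_1,t\xi_2)$.
Finally the Plancherel theorem in the variable $\eta_1$ gives
\[
\|\Phi\|_2^2=\sum_\pm\|c_\pm^\infty\|_2^2
=\int|\eta_2|^3\int_1^\infty|\widehat\mu(\tau\eta_2)|^2d\tau\,d\eta_2
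=\|\mu;\dot H^{3/2}\|^2\int_1^\infty\tau^{-4}d\tau .
\]
\eop

\head{Proof of Proposition 1.2.} We have to show that the later iterates do
not contribute at order $t^{-3/2}$. By \eqref{Fn}, $F^{(1)}=-P\dv M$ with
\[
M=u^{(1)}\otimes D^{(0)}+d^{(0)}\otimes U_0 .
\]
The fields $U_0$ and $U^{(1)}$ are $O(1)$ in $L^2$ and $O(t^{-1})$ in
$L^\infty$. We write $D^{(0)}=W_m+(D^{(0)}-W_m)$, and estimate the first term
in $L^\infty$ by \eqref{Wm1} and the second in $L^2$ by Lemma 3.1. This gives
\[
|M|_0\le Ct^{-3}\log(1+t).
\]
On the other hand $|M|_k$ is bounded for every $k$. Iterating the last
inequality in \eqref{prod}, we deduce that $|M|_k\le C_kt^{-11/4}$ for every
$k$. By \eqref{low}, $F^{(1)}\in Y_{7/4}$, and hence $D^{(1)}\in X_{7/4}$. By
\eqref{Fn} and Lemma 2.4 (2), $D^{(n)}\in X_{7/4}$ for all $n\ge1$. Together
with \eqref{exp} for $n=11$ and with Lemma 3.1, this yields
\[
\|U(t)-U_0(t)-W_m(t)\|_2\le Ct^{-7/4}.
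\]
Lemma 3.2 now gives \eqref{wake} and \eqref{rate}.

If exactly one of $g_+$, $g_-$ vanishes identically, then $\cE$ is
nonnegative, not identically zero, and supported in one of the half planes
$\pm y_1>0$. For each $y_2$ the integrand in \eqref{flux} has a constant sign.
Hence $\mu$ is a nonzero function in $\cC_0^\infty(\R)$, and the limit in
\eqref{rate} is positive. \eop

\end{document}
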